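\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tw{tw}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\self{sl}

\begin{document}

\title{Destabilizing non-loose knots to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every knot type not meeting a sphere exactly once has a threshold, independent of the contact structure, above which all of its non-loose Legendrian representatives destabilize infinitely often. One consequence is an upper bound on the twisting of Legendrian knots in tight contact manifolds that needs no homological hypothesis. We also find an overtwisted contact structure in which the granny knot has non-loose representatives, none of which destabilizes infinitely often. This answers a question of Etnyre. Finally, we disprove two of his conjectures on the uniqueness of standard neighborhoods of transverse knots.
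\end{abstract}

\maketitle

\section{Introduction}

Classifying the Legendrian representatives of a knot type usually begins with deciding which of them destabilize, that is, which of their standard neighborhoods can be enlarged. In \cite{Etnyre25}, Etnyre gave a criterion for this in terms of the rotation number. He applied it to non-loose knots and to neighborhoods of transverse knots, and asked what happens in the range where it says nothing.

In this paper we prove a destabilization theorem for all knots with large twisting, with no condition on the rotation number or the homology class. It restricts the shape of non-loose mountain ranges and bounds the twisting of knots in tight manifolds. We then answer the question about non-loose knots in \cite{Etnyre25}, and settle the two conjectures made there about neighborhoods of transverse knots. We do not address \cite[Conjecture~1.1]{Etnyre25}, which concerns very negative twisting.

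\subsection{Non-loose knots with large twisting}
A Legendrian knot in an overtwisted contact manifold is \emph{non-loose} if its complement is tight. We say $L$ \emph{destabilizes to infinity} if there are Legendrian knots $L=L_0,L_1,L_2,\ldots$ with each $L_{i-1}$ a stabilization of $L_i$. By \cite[Theorem~1.4]{Etnyre25}, a non-loose knot of genus $g$ destabilizes to infinity when $\tb(L)>0$ and $|\rot(L)|>2g-1$.

Let $K$ be a framed knot. For a Legendrian knot $L$ with an isotopy to $K$, we write $\tw(L)$ for the twisting of the contact planes with respect to the framing. For the Seifert framing this is $\tb(L)$.

\begin{theorem}\label{main}
Let $K$ be a framed knot in a closed oriented $3$-manifold $M$, and suppose no embedded sphere meets $K$ transversely in exactly one point. There is an integer $N$ with the following property. If $\xi$ is any contact structure on $M$ and $L$ is a Legendrian representative of $K$ with tight complement and $\tw(L)>N$, then $\xi$ is overtwisted and $L$ destabilizes to infinity.
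\end{theorem}

The hypothesis on spheres holds for all rationally null-homologous knots and all knots in irreducible manifolds. It cannot be dropped, since a knot meeting a sphere once has a self-isotopy changing its framing by two.

The proof adapts the normal form of Colin, Giroux, and Honda \cite{CGH09}, which was used to study destabilizations by Guyard \cite{Guyard15}. In that normal form, a large amount of twisting accumulates along closed surfaces of Euler characteristic zero. Our observation is that a knot with \emph{positive} twisting contributes to this count with the opposite sign, so that the surfaces must be spheres meeting the knot once. We do not give an explicit value for $N$.

For non-loose knots, \'Swi\k{a}tkowski's inequality \cite{Swiatkowski92} gives $|\rot(L)|\leq |\tb(L)|+2g-1$. Theorem~\ref{main} supplies a matching lower bound.

\begin{corollary}\label{rotcor}
Suppose $K$ bounds a surface of genus $g$, which we use to define $\rot$. There is an $N$ such that every non-loose representative $L$ of $K$ with $\tb(L)>N$, in any contact structure, satisfies
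\[
\tb(L)-2g-1\leq |\rot(L)|\leq \tb(L)+2g-1.
\]
\end{corollary}

So the top of every non-loose mountain range lies in two diagonal strips. The lower bound is attained by non-loose unknots \cite{EF09} and right-handed trefoils \cite{EMM22}.

\subsection{Twisting in tight contact manifolds}
In a tight contact manifold the twisting of a null-homologous knot type is bounded above \cite{Eliashberg92}, and the same is true for rationally null-homologous knots \cite{BakerEtnyre12}. These proofs use a Seifert surface. For other knots, bounds have been found in particular manifolds, such as $T^3$ \cite{Kanda97} and circle bundles \cite{Giroux01, Honda00b}. We obtain a bound in general.

\begin{corollary}\label{tightcor}
Let $K$ and $N$ be as in Theorem~\ref{main}. In every tight contact structure on $M$, all Legendrian representatives of $K$ have $\tw\leq N$, and all standard neighborhoods of transverse representatives of $K$ have slope at most $N+1$. A contact structure on $M$ is tight if and only if the twisting of the Legendrian representatives of $K$ is bounded above.
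\end{corollary}

\subsection{Non-loose knots that do not destabilize to infinity}
In the classifications of non-loose unknots and torus knots \cite{EF09, EMM22}, every contact structure that contains a non-loose representative contains one that destabilizes to infinity. This led to the following question.

\begin{question}[{\cite[Question~1.3]{Etnyre25}}]
Suppose a null-homologous knot type has a non-loose Legendrian representative in $(M,\xi)$. Must it have one in $(M,\xi)$ that destabilizes to infinity?
\end{question}

By Theorem~\ref{main}, the answer is yes as soon as one non-loose representative has $\tb>N$. In general it is no. Let $\xi_d$ be the overtwisted contact structure on $S^3$ with $d_3=d$, normalized so that the tight structure has $d_3=0$.

\begin{theorem}\label{granny}
The connected sum of two right-handed trefoils has non-loose Legendrian representatives in $(S^3,\xi_2)$, and all of them satisfy $7\leq\tb\leq 13$. In particular, none of them destabilizes to infinity.
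\end{theorem}

\subsection{Neighborhoods of transverse knots}
Etnyre showed that standard neighborhoods of a transverse knot with sufficiently negative slope are unique up to contact isotopy. He conjectured that uniqueness holds for all negative slopes, and that in a fixed knot type it holds for all slopes once the self-linking number is sufficiently negative \cite[Conjectures~1.14 and~1.15]{Etnyre25}. One twist knot disproves both.

\begin{theorem}\label{nbhd}
Let $T$ be a transverse representative of the mirror of $7_2$ in the tight $S^3$, with $\self(T)=-2k-1$ for some $k\geq 0$. For every rational $s\in(-k-1,-k)$, the knot $T$ has two standard neighborhoods of slope $s$ that are not contact isotopic.
\end{theorem}

The proof is short, and its main input is a theorem of Li, Wan, and Zhou \cite{LWZ25} on Legendrian surgery.

\section{Background}
We use convex surface theory as in \cite{Honda00a, Honda02}, and collect here the facts needed most often.

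\subsection{Tori and bypasses}\label{tori}
On the boundary of a neighborhood of a framed knot, $p\mu+q\lambda$ has slope $p/q$. A standard neighborhood $N(L)$ of a Legendrian knot has two dividing curves of slope $\tw(L)$. Dividing slopes increase cyclically as one moves away from the core.

Suppose a bypass is attached from the outside to a torus with two dividing curves of slope $s$, along a ruling curve of slope $r$. The new slope is the last Farey neighbor of $s$ met in moving up from $s$ to $r$ \cite[Lemma~3.15]{Honda00a}. In particular, for an integer $s$ and an integer $r$, it is $s+1$ if $r>s$ and is $\infty$ if $r<s-1$.

There are two basic slices between adjacent slopes. If the slopes are represented by vectors $v$ and $w$, oriented so that $v+w$ lies between them, the relative Euler classes are dual to $\pm(v-w)$. Two consecutive basic slices of opposite signs form an overtwisted layer if their outer slopes are adjacent. Any tight thickened torus with adjacent boundary slopes and two dividing curves on each boundary component is universally tight, and is a basic slice with some number of half twists added \cite[Theorem~2.2]{Honda00a}.

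We say $L$ has a \emph{meridional neighborhood} if $N(L)$ lies in a concentric solid torus whose boundary is convex with two dividing curves of slope $\infty$.

\begin{lemma}\label{merid}
If $L\subset(M,\xi)$ has tight complement and a meridional neighborhood, then $\xi$ is overtwisted and $L$ destabilizes to infinity.
\end{lemma}
\begin{proof}
A Legendrian divide on the larger torus bounds an overtwisted disk. The layer between the two tori begins with a basic slice from $\tw(L)$ to $\infty$. This slice contains nested convex tori of all integer slopes greater than $\tw(L)$, and they bound standard neighborhoods of successive destabilizations of $L$.
\end{proof}

\subsection{Euler classes and Lutz twists}\label{euler}
On a convex surface $\Sigma$ with Legendrian boundary, the relative Euler class evaluates to $\chi(\Sigma_+)-\chi(\Sigma_-)$. If $\Sigma$ lies in a tight manifold and this number exceeds $-\chi(\Sigma)$ in absolute value, then $\Sigma$ has a boundary-parallel dividing arc; this is the count proving \cite[Theorem~1.2]{Etnyre25}. Such an arc gives a bypass unless $\Sigma$ is a disk with $\tb=-1$ \cite[Proposition~3.18]{Honda00a}. If it is the only dividing curve, one first folds $\Sigma$ along a non-separating curve.

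The invariant $d_3$ of plane fields on $S^3$ is additive under connected sum. A half Lutz twist along a transverse knot $T$ changes it by $-\self(T)$, and a full Lutz twist does not change it \cite{Geiges08}.

\section{Non-loose knots with large twisting}
In this section we prove Theorem~\ref{main} and its corollaries. By Lemma~\ref{merid}, it is enough to bound the twisting of the representatives of $K$ that have tight complement and no meridional neighborhood.

\subsection{A normal form}
Fix a Heegaard splitting $M=H\cup H'$, where $H$ is a ball $B$ with $1$-handles $h_0,\ldots,h_r$ attached and $K$ is the core of $B\cup h_0$. Write $h_e=D^2\times[0,1]$. Fix disks $D_j$ that cut $H'$ into a ball $B'$.

We arrange that the curves $\partial D_j$ meet each annulus $\partial D^2\times[0,1]$ in vertical segments, which we call \emph{sides}. After finger moves, every $\partial D_j$ contains a side and every handle carries one. The sides cut the annuli into \emph{strips}, and in each strip we fix a vertical \emph{center line}. The strips lie on the sphere $\partial B'$, as do two copies of each $D_j$.

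Let $L$ be a representative of $K$ with tight complement, no meridional neighborhood, and large twisting. After a smooth isotopy we may assume the following.
\begin{enumerate}
\item $B$ is a fixed standard contact ball, with the feet of the handles centered on its dividing circle.
\item Each $h_e$ is a standard neighborhood of a Legendrian arc, and $B\cup h_0$ is a standard neighborhood of $L$.
\item With respect to the product framings, the core of $h_0$ has twisting $+n_0$, and the core of $h_e$ has twisting $-n_e\leq-1$ for $e\geq1$.
\end{enumerate}
Here $n_0-\tw(L)$ is a constant, and (3) is achieved by stabilizing the cores of $h_1,\ldots,h_r$. Among all such choices we take one minimizing $n_1+\cdots+n_r$.

The dividing set of $\partial H$ is fixed on $\partial B$. On the annulus of $h_e$ it is a double helix crossing each vertical segment $2n_e$ times, up to a bounded error. The helix is right-handed for $e=0$ and left-handed otherwise.

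Legendrian realize the curves $\partial D_j$ and make the $D_j$ convex. As $H'$ is tight, their dividing sets consist of arcs, which we call \emph{chords}. After rounding edges, the dividing set of $\partial B'$ is a single circle $\Gamma$.

A \emph{triple} is a subarc of a center line joining three consecutive points of $\Gamma$. Of the two bypass moves along a triple, from inside and from outside $B'$, one gives a circle and the other gives three circles. We call the triple \emph{outer} if the move from outside gives a circle.

\begin{lemma}\label{outer}
All triples on $h_0$, and on any $h_e$ with $n_e\geq2$, are outer.
\end{lemma}
\begin{proof}
If a triple is not outer, the move from inside is trivial, so there is a bypass in $B'$ along it \cite{Honda02}. This bypass is attached to the outside of $h_e$ along a vertical arc. For $e\geq 1$ it destabilizes the core of $h_e$ and lowers $n_e$ by one, contrary to minimality. For $e=0$ the arc is part of a longitude of integer slope less than $\tw(L)-1$. The bypass then changes the slope of $\partial N(L)$ to $\infty$, giving a meridional neighborhood.
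\end{proof}

We record the two cases in this proof for later use. Attaching a bypass along a vertical arc, from outside a solid cylinder, turns a left-handed double helix into a double helix. On a right-handed double helix it creates a closed curve.

\subsection{Spirals}
Suppose Theorem~\ref{main} is false. Then there is a sequence of normal forms, possibly for different contact structures, with $n_0\to\infty$. Passing to a subsequence, each $n_e$ is constant or tends to infinity. In the second case we call $h_e$, and its sides, strips, and center lines, \emph{long}. From now on ``bounded'' and $O(1)$ refer to bounds along the sequence.

\begin{lemma}\label{spiral}
Let $p_1,\ldots,p_m$ be the points of $\Gamma$ on a long center line, in order. Up to reversal, their cyclic order on $\Gamma$ is $p_1,p_3,p_5,\ldots,p_6,p_4,p_2$.
\end{lemma}
\begin{proof}
The subarcs $[p_i,p_{i+1}]$ lie alternately in the two disks bounded by $\Gamma$. Whether a triple is outer is determined by the cyclic order of its three points, listed starting with the end of its subarc in the positive disk. By Lemma~\ref{outer}, the cyclic orders $(p_i,p_{i+1},p_{i+2})$ therefore alternate with $i$.

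Suppose $p_1,\ldots,p_l$ are in the stated order, so that $p_{l-2},p_l,p_{l-1}$ are consecutive. The subarcs $[p_l,p_{l+1}]$ and $[p_{l-2},p_{l-1}]$ are disjoint and lie in the same disk. So $p_{l+1}$ is between $p_{l-2}$ and $p_l$, or between $p_l$ and $p_{l-1}$. Alternation forces the second option.
\end{proof}

Thus, among the points of one long center line, $p_i$ and $p_{i+2}$ are always adjacent on $\Gamma$, while $p_i$ and $p_{i+1}$ are adjacent only for $i=1$ and $i=m-1$.

An outermost chord with both ends on one long side makes two consecutive points of a neighboring center line adjacent on $\Gamma$. It must therefore be within a bounded distance of an end of the side. It follows that there are only boundedly many chords with both ends on one long side, all near its ends.

We discard a bounded number of \emph{exceptional} chords: those with an endpoint that is not on a long side or is near an end of one. Every remaining chord joins two different long sides. Those joining two given sides are parallel and consecutive, and we call such a family a \emph{band}. Let $y_b$ be the number of chords in the band $b$. For each side of a long handle $h_e$ we have
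\begin{equation}\label{eq1}
2n_e=\sum_{b\text{ ending on this side}}y_b+O(1).
\end{equation}

Now let $\varepsilon$ be a long center line with points $p_i$. The \emph{turn} $\gamma_i$ is the arc of $\Gamma$ from $p_i$ to $p_{i+2}$ that contains no other point of $\varepsilon$. The turns $\gamma_i,\gamma_{i+1}$ and the subarcs $[p_i,p_{i+1}]$, $[p_{i+2},p_{i+3}]$ bound a rectangle $\rho_i$ in one of the disks bounded by $\Gamma$. These rectangles have disjoint interiors.

Call $\rho_i$ \emph{good} if every other long center line meets it only in arcs running from $\gamma_i$ to $\gamma_{i+1}$. Call $\gamma_i$ \emph{regular} if $\rho_i$ and $\rho_{i+1}$ are good and $\gamma_i$ runs only through long strips and bands.

\begin{lemma}\label{regular}
All but boundedly many turns are regular. A regular turn of $\varepsilon$ meets every other long center line at most once.
\end{lemma}
\begin{proof}
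Suppose the long center line $\varepsilon'$ prevents $\rho_i$ from being good. Then $\rho_i$ contains an end of $\varepsilon'$, or else an arc of $\varepsilon'$ with both endpoints on one turn. In the latter case an innermost such arc joins two points that are consecutive on $\varepsilon'$ and adjacent on $\Gamma$. By Lemma~\ref{spiral} there are only two such arcs. So each $\varepsilon'$ spoils at most four rectangles. Also, only boundedly many turns contain an exceptional chord, an arc on $\partial B$, or an arc in a strip that is not long. This proves the first claim.

Suppose $\gamma_i$ is regular and meets $\varepsilon'$ in two points $a_i$ and $a_i'$, in this order. Following $\varepsilon'$ across $\rho_i$ and $\rho_{i+1}$ gives consecutive points $a_i,a_{i+1},a_{i+2}$ of $\varepsilon'$ with $a_j\in\gamma_j$. One arc of $\Gamma$ between $a_i$ and $a_{i+2}$ lies in $\gamma_i\cup\gamma_{i+2}$ and contains $a_i'$. The other contains $a_{i+1}$. This contradicts Lemma~\ref{spiral} for $\varepsilon'$.
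\end{proof}

The \emph{type} of a regular turn is the unoriented cyclic sequence of strips and copies of bands through which it passes. By Lemma~\ref{regular} there are finitely many possible types. Consecutive regular turns have the same type, because the rectangle between them is good. So, apart from boundedly many, the turns of $\varepsilon$ fall into boundedly many \emph{runs} of consecutive turns of one type.

If a run crosses another center line $\varepsilon'$, it does so at consecutive points of $\varepsilon'$. Except near the ends of the run, the turns of $\varepsilon'$ at those points have the same type. Hence the number $z_t$ of turns of type $t$ is the same, up to $O(1)$, for all center lines crossed by $t$; we define $z_t$ using any one of them. Counting the chords of a band where they meet a neighboring center line, we get
\begin{equation}\label{eq2}
y_b=\sum_{t\text{ through this copy}}z_t+O(1)
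\end{equation}
for each of the two copies of $b$ on $\partial B'$.

\subsection{A closed surface}
Pass to a subsequence in which the bands and types are fixed, the error terms in \eqref{eq1} and \eqref{eq2} are constant, and each of the numbers $n_e,y_b,z_t$ is constant or strictly increasing. Subtracting one term from a later one gives non-negative integers $\bar n_e,\bar y_b,\bar z_t$ that satisfy \eqref{eq1} and \eqref{eq2} with no error. We have $\bar n_0>0$, and each of these integers is positive only if the corresponding quantity tends to infinity.

Fix a late term of the sequence. For each type with $\bar z_t>0$, take a turn $\gamma_i$ in the middle of a long run of that type and close it up by $[p_i,p_{i+2}]$. The resulting embedded curves are pairwise disjoint. Indeed, if two of them met, they would share a point of $\Gamma$ on a center line, and the turn at that point would have both types.

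Take $\bar z_t$ parallel copies of the curve of type $t$, and fill them in with disjoint disks in $B'$. By \eqref{eq2}, the curves meet the two copies of $D_j$ in isotopic systems of arcs, with $\bar y_b$ arcs parallel to the band $b$. Join corresponding arcs by rectangles across a thickening of $D_j$. By \eqref{eq1}, the boundary of the resulting surface consists of $2\bar n_e$ meridians of each $h_e$, and we cap them with meridional disks. This gives a closed embedded surface $S\subset M$ meeting $K$ transversely in $2\bar n_0>0$ points.

\begin{lemma}\label{count}
Every component $S_0$ of $S$ satisfies $\chi(S_0)=2\,|S_0\cap K|$.
\end{lemma}
\begin{proof}
Passing to a double cover if necessary, we assume $S_0$ is oriented, and we call its positive normal direction ``up''. The surface is made of $V$ meridional disks, $E$ rectangles, and $F$ disks in $B'$, so $\chi(S_0)=V-E+F$. Let $k=|S_0\cap K|$ be the number of meridional disks in $h_0$. These pieces are the faces of a cell structure on $S_0$ whose vertices are the $4E$ corners of the rectangles.

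Each vertex lies next to a side. Attach to it a copy of $\R$, oriented upward. In this copy, the points where the side meets the dividing set of $\partial H$ are consecutive integers, and the ends of the chords are the half-integers between them. To each edge we attach an orientation-preserving isometry between the lines at its ends:
\begin{itemize}
\item for an edge across a strip, the one matching the ends of the dividing arcs that cross the strip;
\item for an edge along a band, the one matching the ends of its chords;
\item for an edge across the thickness of $D_j$, the identity.
\end{itemize}
Going counterclockwise around a face gives a translation of $\R$. Each edge is traversed once in each direction, so the sum of these translations over all faces is zero. We now compute them. The translation around a rectangle is $0$.

To fix signs, consider the contact form $\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy$ with $n>0$, and a vertical prism around the $z$-axis with convex cross-section. At a boundary point whose outward normal has angle $\phi$, the dividing set is given by $2\pi nz+\phi\in\pi/2+\pi\Z$. As we go counterclockwise, a dividing curve descends two steps in all, and it descends half a step at each rounded right-angled corner. This is the model both for a handle with negative twisting and for edge-rounding. So the translation around a meridional disk is $-2$ in $h_e$ for $e\geq1$. In $h_0$ the helix has the opposite handedness, and the translation is $+2$.

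Finally consider a disk in $B'$ with $c$ corners. Near a long run of its type, $\Gamma$ is a double helix on the boundary of a solid cylinder in $B'$. Its triples are outer, so by the remark after Lemma~\ref{outer} it is left-handed. Following $\Gamma$ once around therefore translates by $-2$. This translation is the one attached to the face, composed with a shift of $-1/2$ at each corner. So the face contributes $c/2-2$.

The disks in $B'$ have $4E$ corners in total. Summing over all faces gives
\[
0=-2(V-k)+2k+(2E-2F)=4k-2\chi(S_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Some component $S_0$ of $S$ meets $K$. By Lemma~\ref{count} it has $\chi(S_0)\geq 2$, so it is a sphere meeting $K$ exactly once. This contradicts our hypothesis. So every representative with tight complement and large enough twisting has a meridional neighborhood, and Lemma~\ref{merid} applies.
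\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollary~\ref{rotcor}]
Let $n=\tb(L)>\max\{N,1\}$. We have just seen that the exterior of $L$ is the union of a basic slice from $n$ to $\infty$ and a tight manifold $Y$ with two meridional dividing curves. The rotation number of $L$ is the value of the relative Euler class on the Seifert surface $\Sigma$. The annulus in which $\Sigma$ meets the basic slice contributes $\pm(n-1)$. The surface $\Sigma\cap Y$ has Legendrian boundary with $\tb=-1$, so by the Bennequin inequality \cite{Eliashberg92} it contributes at most $2g$ in absolute value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tightcor}]
The bound on $\tw$ is immediate from Theorem~\ref{main}. A standard neighborhood of slope $s$ of a transverse knot contains Legendrian representatives with any integer twisting less than $s$, so $s\leq N+1$. In an overtwisted structure, we can isotope $K$ off an overtwisted disk. Connected sums with the boundaries of parallel copies of this disk then raise the twisting without bound.
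\end{proof}

\section{Non-loose representatives of the granny knot}
In this section we prove Theorem~\ref{granny}. We will construct a non-loose connected sum in $\xi_2$, and then show that meridional neighborhoods of non-loose granny knots occur only when $d_3\leq1$.

\subsection{Trefoils and connected sums}
We need the following part of the classification of non-loose torus knots.

\begin{theorem}[Etnyre, Min, and Mukherjee \cite{EMM22}]\label{emm}
Let $L$ be a non-loose Legendrian right-handed trefoil in $(S^3,\xi_d)$.
\begin{enumerate}
\item We have $d\in\{-1,0,1\}$.
\item If $d=1$, then $\tb(L)\geq3$, and $L$ destabilizes to infinity if $\tb(L)\geq 7$. There is such an $L$ with $\tb(L)=6$ that does not destabilize.
\item If $\tb(L)$ is sufficiently negative and $S_-(L)$ is non-loose, then the pair $(d,\tb(L)-\rot(L))$ is $(-1,-1)$ or $(0,1)$.
\end{enumerate}
\end{theorem}

From \cite{EH03} we use that $\tb(L_1\#L_2)=\tb(L_1)+\tb(L_2)+1$ and that $S_\pm(L_1)\#L_2=L_1\#S_\pm(L_2)$. The exterior of $L_1\#L_2$ contains a convex annulus $A$ with meridional boundary, whose dividing set is two spanning arcs. Cutting along $A$ and rounding edges gives the exteriors of $L_1$ and $L_2$. Conversely, any such annulus exhibits a Legendrian knot as a connected sum. The next lemma follows the method of that paper.

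\begin{lemma}\label{sum}
If $L_1$ and $L_2$ are non-loose and do not destabilize, then $L_1\#L_2$ is non-loose.
\end{lemma}
\begin{proof}
Let $X_1$ and $X_2$ be the two sides of $A$. If the exterior contained an overtwisted disk, we could isotope $A$ off it relative to $\partial A$. By isotopy discretization \cite{Honda02}, this can be done by a sequence of bypass attachments. Trivial bypasses do not change the contact structures on the two sides, so it suffices to show that every bypass attached to $A$ in $X_i$ is trivial.

The dividing set cuts $A$ into two rectangles, and the attaching arc has one subarc in each. Suppose one of these has both ends on the same dividing arc. Then the bypass is trivial or creates a contractible dividing curve, and the latter is impossible since $X_i$ is tight. Otherwise the attaching arc runs once around $A$. The bypass then changes the slope of $\partial X_i$ from $\tb(L_i)$ to $\tb(L_i)+1$ or to $\infty$, and in either case $L_i$ destabilizes.
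\end{proof}

The proof of the following lemma begins with an argument from \cite[Section~3.1]{EH05}.

\begin{lemma}\label{thicken}
Let $X$ be the exterior of the right-handed trefoil, with a tight contact structure whose boundary is convex with any number of meridional dividing curves. Then $X$ contains boundary-parallel convex tori with two dividing curves of slope $\infty$, and of slope $-m$ for all large integers $m$. If $\partial X$ has two dividing curves, the torus of slope $-m$ may be chosen to cobound a basic slice with $\partial X$.
\end{lemma}
\begin{proof}
By the factorization of tight thickened tori \cite{Honda00a}, it is enough to find one boundary-parallel convex torus whose slope is not $\infty$.

The manifold $X$ is Seifert fibered, and its two singular fibers form a Hopf link in $S^3$. Let $V_1$ and $V_2$ be standard neighborhoods of Legendrian realizations of these fibers with negative $\tb$. In the Seifert framings of the two unknots, the regular fibers have slope $3/2$ on $\partial V_1$ and $2/3$ on $\partial V_2$. Join the two tori by a convex vertical annulus $R$ whose boundary consists of ruling curves.

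As long as $R$ has a boundary-parallel dividing arc, attach the bypass and choose a new $R$. This moves one of the two dividing slopes one step along
\[
\ldots,-1,0,1,3/2 \quad\text{for } V_1,\qquad \ldots,-1,0,1/2,2/3\quad\text{for } V_2.
\]
If either sequence reaches its end, there is a Legendrian regular fiber with twisting zero. A boundary-parallel convex torus containing it has slope $6$, and we are done.

Otherwise we stop when all dividing arcs of $R$ are spanning arcs. The ruling curves on $\partial V_1$ have twisting $-1,-3,-5,\ldots$, and those on $\partial V_2$ have twisting $-1,-2,-5,-8,\ldots$. So the common twisting is $-1$ or $-(6j-1)$ for some $j\geq1$. Let $T$ be the rounded boundary of a neighborhood of $V_1\cup R\cup V_2$. It is parallel to $\partial X$. When the twisting is $-(6j-1)$, edge-rounding shows that $T$ has slope $1/j$ \cite[Section~3.1]{EH05}.

When the twisting is $-1$, the slopes of $V_1$ and $V_2$ are $1$ and $1/2$. We may assume $T$ has slope $\infty$, and then it has two dividing curves. The Seifert surface inside $T$ consists of three meridional disks of $V_1$, two meridional disks of $V_2$, and six bands crossing $R$. The fibers can be made Legendrian near $\partial V_1\cup R\cup\partial V_2$, so only the disks contribute to the relative Euler class. Each disk of $V_1$ contributes $0$, and the two disks of $V_2$ both contribute $1$ or both contribute $-1$. The total is $\pm2$, while the surface has Euler characteristic $-1$. By Section~\ref{euler} there is a bypass for $T$ along the longitude, and it changes the slope to $0$.
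\end{proof}

\subsection{Homotopy classes of meridional exteriors}
A \emph{meridional exterior} is a contact structure on the exterior of a knot in $S^3$ whose boundary is convex with two dividing curves of slope $\infty$. A \emph{cap} is a contact solid torus with the same boundary condition that is the union of a standard neighborhood of a Legendrian knot and a tight thickened torus. A meridional exterior $Y$ and a cap $W$ glue to a contact structure $Y\cup W$ on $S^3$.

Let $U$ be the unique tight meridional exterior of the unknot. It is invariant under rotation in the meridional direction, over a disk with one dividing arc. We set
\[
\delta_W(Y)=d_3(Y\cup W)-d_3(U\cup W).
\]

Let $P$ be a pair of pants with boundary components $c_0,c_1,c_2$. Give $P\times S^1$ the $S^1$-invariant contact structure whose dividing set in $P$ consists of three arcs joining the boundary components in pairs. Gluing meridional exteriors $Y_1$ and $Y_2$ to $c_1\times S^1$ and $c_2\times S^1$, with $S^1$ as the meridian, gives a meridional exterior $Y_1\natural Y_2$ for the connected sum.

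\begin{lemma}\label{delta}
Let $W$ be any cap.
\begin{enumerate}
\item $d_3(U\cup W)\in\{0,1\}$.
\item $\delta_W(Y)\leq0$ if $Y$ is a tight meridional exterior of the right-handed trefoil.
\item $\delta_W(Y_1\natural Y_2)=\delta_W(Y_1)+\delta_W(Y_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The manifold $U$ is obtained from the exterior of the $\tb=-1$ unknot in the tight $S^3$ by adding a basic slice, of either sign, from $-1$ to $-\infty$. Choose the sign that continues the universally tight layer in $W$. Then $U\cup W$ is obtained from the tight $S^3$ by a number of half Lutz twists along the transverse unknot with $\self=-1$. So $d_3$ is $1$ or $0$, according as that number is odd or even.

(2) By Lemma~\ref{thicken}, $Y$ is the union of a basic slice $Q$ and the exterior of a Legendrian trefoil $L'$ with $\tb(L')=-m$ very negative, in some $(S^3,\zeta)$. Orient $L'$ so that $Q$ contains the layers of its negative stabilizations. Put $d=d_3(\zeta)$ and $l=\tb(L')-\rot(L')$.

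If $\zeta$ is overtwisted, Theorem~\ref{emm}(3) gives $(d,l)=(-1,-1)$ or $(0,1)$. If $\zeta$ is tight, then $L'$ is a stabilization of the trefoil with $\tb=1$ \cite{EH01}. It is not a positive stabilization, since a positive slice from $-m+1$ to $-m$ followed by $Q$ is overtwisted. So $(d,l)=(0,1)$.

Let $L''$ be the unknot in the tight $S^3$ with $\tb=-m$ and $\tb-\rot=-1$. The union of its exterior and $Q$ is $U$. Thus $Y\cup W$ and $U\cup W$ are obtained by replacing $N(L')$ and $N(L'')$ with the same solid torus $Z=Q\cup W$.

Each of $Q$ and $W$ contributes $\pm1$ to the relative Euler class of $Z$ on a meridional disk. If they cancel, $Z$ has the same Euler class as a standard neighborhood. If not, it has the same Euler class as the result of a half Lutz twist along the transverse push-off. Two plane fields on a solid torus with the same boundary values and Euler class are homotopic, relative to the boundary, outside a ball. Exchanging them changes $d_3$ by a constant that does not depend on the rest of the manifold, and this constant cancels in $\delta_W$. So
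\[
\delta_W(Y)=d\qquad\text{or}\qquad \delta_W(Y)=(d-l)-1.
\]
Both numbers are at most $0$ for the two possible pairs $(d,l)$.

(3) Choose an arc $a$ from $c_1$ to $c_0$ in the positive region of $P$. In $(Y_1\natural Y_2)\cup W$, a neighborhood of the union of $Y_1$, the annulus $a\times S^1$, and a meridional disk of $W$ is a ball. The same ball, with the same plane field, appears in $Y_1\cup W$ when we insert an invariant collar between $Y_1$ and $W$.

Replacing $Y_1$ by $U$ changes the plane field only in the interior of this ball, so it changes $d_3$ by the same amount in both manifolds. That is,
\[
\delta_W(Y_1\natural Y_2)-\delta_W(U\natural Y_2)=\delta_W(Y_1).
\]
Finally, $U\natural Y_2$ is $Y_2$ with an invariant collar attached.
\end{proof}

\begin{lemma}\label{d3bound}
If a non-loose granny knot $L\subset(S^3,\xi_d)$ has a meridional neighborhood, then $d\leq1$.
\end{lemma}
\begin{proof}
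The complement of the meridional neighborhood is the union of two trefoil exteriors and $P\times S^1$, where $S^1$ is the meridian. The torus $c_0\times S^1$ contains meridians with twisting zero. We can isotope the other two tori to contain parallel copies of these and make them convex, so that their dividing curves are meridional. By Lemma~\ref{thicken} we may assume each of them has two dividing curves. The contact structure on $P\times S^1$ is then $S^1$-invariant \cite[Section~4.3]{Honda00b}. Its dividing set $\Gamma_P\subset P$ has no contractible components and has two endpoints on each $c_i$.

We claim that the curves $c_i$ can be isotoped into $P$ so that each meets $\Gamma_P$ twice, and $\Gamma_P$ meets the pair of pants between them in three arcs joining them in pairs. First move each $c_i$ that carries a boundary-parallel arc past that arc and past all closed dividing curves parallel to $c_i$. What remains of $\Gamma_P$ is one of the following:
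\begin{enumerate}
\item three arcs as desired;
\item two arcs joining the same two boundary components;
\item one arc with both ends on one boundary component;
\item nothing.
\end{enumerate}
In case (4), move $c_0$ back partway across the last component it passed, so that it meets that component twice. This gives case (3). In cases (3) and (2), take a boundary component that misses $\Gamma_P$ and push a finger of it across one of the remaining arcs. This turns (3) into (2), and (2) into (1), proving the claim.

The vertical tori over the new curves are convex with two meridional dividing curves. They express $(S^3,\xi_d)$ as $(Y_1\natural Y_2)\cup W$, where $W$ is a cap and the $Y_i$ are tight meridional exteriors of the trefoil. By Lemma~\ref{delta},
\[
d=d_3(U\cup W)+\delta_W(Y_1)+\delta_W(Y_2)\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{granny}]
Take two copies of the trefoil in $\xi_1$ with $\tb=6$ that does not destabilize. By Lemma~\ref{sum} their connected sum is a non-loose knot in $\xi_2$.

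Now let $L$ be any non-loose granny knot in $\xi_2$. Let $A$ be a convex decomposing annulus in its exterior, with boundary two meridional ruling curves. A boundary-parallel dividing arc on $A$ would give a bypass along a meridian, and hence a meridional neighborhood. This is impossible by Lemma~\ref{d3bound}. So the dividing set of $A$ is two spanning arcs, and $L=L_1\#L_2$ for Legendrian trefoils $L_i$ with tight complements.

The $d_3$-invariants of the two summands add up to $2$. By Theorem~\ref{emm}(1) both summands are $(S^3,\xi_1)$, so $\tb(L_i)\geq 3$. Suppose $\tb(L_1)\geq7$. Then $L_1$ destabilizes to infinity, so we can move any number of stabilizations from $L_1$ to $L_2$ without changing $L$. The resulting stabilizations of $L_2$ are all non-loose, since their exteriors embed in that of $L$. This contradicts the lower bound in Theorem~\ref{emm}(2). The same argument applies to $L_2$. Hence $3\leq\tb(L_i)\leq6$, and $7\leq\tb(L)\leq13$.
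\end{proof}

\section{Neighborhoods of transverse knots}
In this section we prove Theorem~\ref{nbhd}. The point is that a large enough neighborhood of a transverse knot remembers the result of Legendrian surgery. The next lemma is a form of the relation between admissible transverse surgery and Legendrian surgery \cite{BaldwinEtnyre13, Gay02}.

\begin{lemma}\label{surgery}
Let $\tb(L)=n$, and let $N_0\subset N(L)$ be a concentric solid torus with two dividing curves of slope $n-1+1/j$ for some $j\geq2$. Replacing $N_0$ by the unique tight solid torus with meridian of slope $n-1$ gives the result of Legendrian surgery on $L$.
\end{lemma}
\begin{proof}
The layer $N(L)\setminus N_0$ is a union of basic slices with slopes $n-1+1/j,\ldots,n-1+1/2,n$. All of these slopes are longitudinal for the new meridian. Whatever the signs of the slices, this layer is therefore the region between a standard neighborhood of a Legendrian knot and that of a $(j-1)$-fold stabilization. So $N(L)$ has been replaced by a tight solid torus with meridian $n-1$, which is the definition of Legendrian surgery.
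\end{proof}

Let $K$ be the mirror of $7_2$, an invertible twist knot of genus one. We use three results about the tight $S^3$.
\begin{enumerate}
\item The knot type $K$ has exactly one transverse representative with each odd self-linking number at most $-1$ \cite{ENV13}.
\item There are Legendrian representatives $\Lambda$ and $\Lambda'$ of $K$ with $\tb=1$ and $\rot=0$ whose LOSS invariants differ under every identification of the oriented smooth knots \cite{OS10}. This invariant is unchanged by negative stabilization \cite{LOSS09}.
\item Suppose two Legendrian representatives of a genus $g$ knot have the same $\tb\neq1$, both satisfy $\tb-\rot=2g-1$, and have different LOSS invariants. Then their Legendrian surgeries have different Heegaard Floer contact invariants \cite[Theorem~1.6]{LWZ25}. Both comparisons use the same identification of the smooth knots.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{nbhd}]
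Let $L$ and $L'$ be $S_-^{k+1}(\Lambda)$ and $S_-^{k+1}(\Lambda')$ with their orientations reversed. They have $\tb=-k$ and $\rot=k+1$. Their transverse push-offs have $\self=-2k-1$, so by (1) both are transversely isotopic to $T$. As $s<-k$, these push-offs have standard neighborhoods $N_s\subset N(L)$ and $N'_s\subset N(L')$ of slope $s$ \cite[Lemma~2.1]{Etnyre25}.

Suppose a contact isotopy ends in a map $\phi$ with $\phi(N_s)=N_s'$. Choose $j$ with $-k-1+1/j<s$, and a concentric solid torus $N_0\subset N_s$ with two dividing curves of slope $-k-1+1/j$. Apply Lemma~\ref{surgery} to $N_0\subset N(L)$ and to $\phi(N_0)\subset N(L')$. We find that $\phi$ induces a contactomorphism from Legendrian surgery on $L$ to Legendrian surgery on $L'$.

Legendrian surgery does not depend on the orientation of the knot. So the surgeries on $S_-^{k+1}(\Lambda)$ and $S_-^{k+1}(\Lambda')$ have the same contact invariant under the identification given by $\phi$. These knots have $\tb=-k$ and $\tb-\rot=1$, so this contradicts (2) and (3).
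\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerEtnyre12}
K.~Baker and J.~Etnyre, Rational linking and contact geometry, in \emph{Perspectives in analysis, geometry, and topology}, Progr. Math. 296, Birkh\"auser, 2012, 19--37.

\bibitem{BaldwinEtnyre13}
J.~Baldwin and J.~Etnyre, Admissible transverse surgery does not preserve tightness, \emph{Math. Ann.} 357 (2013), 441--468.

\bibitem{CGH09}
V.~Colin, E.~Giroux, and K.~Honda, Finitude homotopique et isotopique des structures de contact tendues, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 109 (2009), 245--293.

\bibitem{Eliashberg92}
Y.~Eliashberg, Contact 3-manifolds twenty years since J.~Martinet's work, \emph{Ann. Inst. Fourier} 42 (1992), 165--192.

\bibitem{EF09}
Y.~Eliashberg and M.~Fraser, Topologically trivial Legendrian knots, \emph{J. Symplectic Geom.} 7 (2009), 77--127.

\bibitem{Etnyre25}
J.~Etnyre, Neighborhoods of transverse knots and destabilizations, arXiv:2512.15651.

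\bibitem{EH01}
J.~Etnyre and K.~Honda, Knots and contact geometry I: torus knots and the figure eight knot, \emph{J. Symplectic Geom.} 1 (2001), 63--120.

\bibitem{EH03}
J.~Etnyre and K.~Honda, On connected sums and Legendrian knots, \emph{Adv. Math.} 179 (2003), 59--74.

\bibitem{EH05}
J.~Etnyre and K.~Honda, Cabling and transverse simplicity, \emph{Ann. of Math.} 162 (2005), 1305--1333.

\bibitem{EMM22}
J.~Etnyre, H.~Min, and A.~Mukherjee, Non-loose torus knots, preprint, 2022.

\bibitem{ENV13}
J.~Etnyre, L.~Ng, and V.~V\'ertesi, Legendrian and transverse twist knots, \emph{J. Eur. Math. Soc.} 15 (2013), 969--995.

\bibitem{Gay02}
D.~Gay, Symplectic 2-handles and transverse links, \emph{Trans. Amer. Math. Soc.} 354 (2002), 1027--1047.

\bibitem{Geiges08}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Giroux01}
E.~Giroux, Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface, \emph{Comment. Math. Helv.} 76 (2001), 218--262.

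\bibitem{Guyard15}
T.~Guyard, \emph{Sur le calcul d'invariants et l'engendrement des n\oe uds transverses dans les vari\'et\'es de contact de dimension trois}, PhD thesis, Universit\'e de Nantes, 2015.

\bibitem{Honda00a}
K.~Honda, On the classification of tight contact structures I, \emph{Geom. Topol.} 4 (2000), 309--368.

\bibitem{Honda00b}
K.~Honda, On the classification of tight contact structures II, \emph{J. Differential Geom.} 55 (2000), 83--143.

\bibitem{Honda02}
K.~Honda, Gluing tight contact structures, \emph{Duke Math. J.} 115 (2002), 435--478.

\bibitem{Kanda97}
Y.~Kanda, The classification of tight contact structures on the 3-torus, \emph{Comm. Anal. Geom.} 5 (1997), 413--438.

\bibitem{LWZ25}
Z.~Li, S.~Wan, and H.~Zhou, Surgeries on knots and tight contact structures, arXiv:2510.05294.

\bibitem{LOSS09}
P.~Lisca, P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, Heegaard Floer invariants of Legendrian knots in contact three-manifolds, \emph{J. Eur. Math. Soc.} 11 (2009), 1307--1363.

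\bibitem{OS10}
P.~Ozsv\'ath and A.~Stipsicz, Contact surgeries and the transverse invariant in knot Floer homology, \emph{J. Inst. Math. Jussieu} 9 (2010), 601--632.

\bibitem{Swiatkowski92}
J.~\'Swi\k{a}tkowski, On the isotopy of Legendrian knots, \emph{Ann. Global Anal. Geom.} 10 (1992), 195--207.

\end{thebibliography}
\end{document}
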